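\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Relaxation of the Cosmological Constant\\ From Total Derivative Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guendelman, Nishino and Rajpoot proposed that Yang Mills instantons lift the zero vacuum energy of a scale invariant Two Measures Theory to a small value. Their estimate depends on an integration constant, and it omits the energy of the gauge theory vacuum, which must gravitate. We remove both difficulties by also coupling the dilaton linearly to the Gauss Bonnet density. Curvature then drives the dilaton over the instanton barriers until the vacuum energy falls to a positive threshold, which we compute in closed form. The threshold is independent of the bare and loop induced vacuum energy, the integration constant, the theta angle and the parameters of the dilaton potential. From the exact cosmological equations of the low energy theory we prove that flat expanding universes with a wide range of initial data tend to a de Sitter vacuum at this threshold, with an explicit error bound. If the gauge theory is QCD, its theta angle is driven to about $10^{-21}$. The mechanism needs a very small, symmetry protected slope, and it does not by itself reheat the universe.
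\end{abstract}

\section{Introduction}

A theory of the cosmological constant faces two questions. The old one is why the large vacuum energies of particle physics do not curve space-time \cite{W}. The new one is why a tiny positive remainder is left.

Guendelman, Nishino and Rajpoot \cite{GNR} approached both with densities that are total derivatives. They started from the Two Measures Theory (TMT) \cite{TMT}, whose action
\begin{equation}
S_{TMT}=\int L_1\Phi\,d^4x+\int L_2\sqrt{-g}\,d^4x,\qquad
\Phi=\varepsilon^{\mu\nu\alpha\beta}\partial_\mu A_{\nu\alpha\beta},
\end{equation}
contains a metric independent measure $\Phi$. The dilaton potential in the Einstein frame is a perfect square, so its minimum has zero energy. A coupling to the Yang Mills topological density displaces the dilaton from that minimum, and the resulting value of the square was identified with the cosmological constant. They also noted that scale symmetry allows a coupling to the Gauss Bonnet density, but did not use it in this calculation.

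Here we let the three densities work together. The measure supplies a slope along which the vacuum energy is scanned, the Yang Mills density supplies barriers, and the Gauss Bonnet density supplies a force that weakens as the vacuum energy decreases. The dilaton stops when this force can no longer overcome the barriers. For an instanton potential $\chi(1-\cos\theta)$ this happens at the vacuum energy density $\rho_*>0$ given, in reduced Planck units, by
\begin{equation}\label{main}
n^2\rho_*^4+4n^4\rho_*^6=\chi^2 ,
\end{equation}
where $n$ measures the ratio of the two topological couplings. No other parameter enters.

The closest earlier work falls in three groups.

I. Scanning the vacuum energy along a tilted instanton potential is Abbott's idea \cite{Abbott}; see also \cite{ST}. His field passes the barriers by quantum transitions, and nothing in its classical motion singles out a small energy. Stopping a field when barriers overcome a driving force is the idea of the relaxion \cite{relaxion}. Alberte et al.\ \cite{Alberte} relax up to $(1\,{\rm TeV})^4$ with a ghost condensate, assuming a phase transition at the end. Graham, Kaplan and Rajendran \cite{GKR} relax to a negative value and assume a bounce. They also estimate a variant in which a thermal bath and two gauge sectors stop the field at a positive value. An exponential potential was recently combined with QCD barriers in \cite{KS}, where the vacuum energy has to be tuned separately.

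II. Sequestering uses metric independent measures to cancel matter loops \cite{seq} and, with the Gauss Bonnet density, graviton loops \cite{seqGB}. The remainder is an arbitrary ratio of fluxes, or is drawn from a landscape \cite{Kaloper}.

III. Batra et al.\ \cite{Batra} balance a linear potential against a Gauss Bonnet force. They obtain a technically natural de Sitter solution of low curvature, which is classically only metastable.

What is new here is the stopping mechanism, the value (\ref{main}), and the proof that this value is reached by local, classical evolution of a single scalar with an ordinary kinetic term.

\section{Total Derivative Densities and the Gravitating Instanton Energy}

We use signature $(-+++)$ and set the reduced Planck mass to one. Define $\zeta=\Phi/\sqrt{-g}>0$ and $\bar g_{\mu\nu}=\zeta g_{\mu\nu}$. The action is
\begin{equation}\label{action}
S=S_{TMT}+\int\theta\,Q\,d^4x+\frac{\gamma}{8}\int\phi\,G\sqrt{-\bar g}\,d^4x+S_m[\bar g],
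\qquad \theta=\theta_0+\frac{\phi}{f},
\end{equation}
with $\gamma,f>0$ and
\begin{gather}
L_1=\tfrac12R(\Gamma,g)-\tfrac12g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi-V,\qquad
L_2=U-\tfrac14F^a_{\mu\nu}F^{a\mu\nu},\\
V=f_1e^{\alpha\phi},\qquad U=f_2e^{2\alpha\phi},\qquad
Q=\frac{g_{YM}^2}{64\pi^2}\,\varepsilon^{\mu\nu\alpha\beta}F^a_{\mu\nu}F^a_{\alpha\beta}.
\end{gather}
Here $\Gamma$ is an independent symmetric connection, and
$G=\bar R^{\mu\nu\alpha\beta}\bar R_{\mu\nu\alpha\beta}-4\bar R^{\mu\nu}\bar R_{\mu\nu}+\bar R^2$
is built from the Christoffel symbols of $\bar g$. The term $S_m$ contains the other matter fields and a bare cosmological constant.

The scale transformation $g_{\mu\nu}\to e^\lambda g_{\mu\nu}$, $A\to e^\lambda A$, $\phi\to\phi-\lambda/\alpha$ leaves $\bar g$ fixed and changes the Lagrangian by a total derivative. For $\gamma=0$ and $S_m=0$ we recover the model of \cite{GNR}. The $\gamma$ term is of the type $G\ln K$ suggested there, with $K=e^{\alpha\phi}$.

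To reach the Einstein frame we take $\bar g$ and $A$ as the independent fields. We have $\Phi g^{\mu\nu}=\sqrt{-\bar g}\,\bar g^{\mu\nu}$ and $\sqrt{-g}=\Phi^2/\sqrt{-\bar g}$, and the Yang Mills term is conformally invariant. So $\Gamma$ becomes the Christoffel connection of $\bar g$, and $A$ appears only in $-V\Phi+U\Phi^2/\sqrt{-\bar g}$. Its equation integrates to $2U/\zeta=V+M$, where the constant $M$ breaks scale invariance. Varying the same two terms with respect to $\bar g$ and $\phi$ gives the stress tensor and the force of the known potential \cite{TMT}
\begin{equation}
V_{eff}=\frac{U}{\zeta^2}=\frac{(f_1+Me^{-\alpha\phi})^2}{4f_2}.
\end{equation}
We take $\alpha,f_2,M>0$ and $f_1<0$. Where $\zeta>0$, this potential decreases from infinity to zero, with slope
\begin{equation}\label{slope}
V_{eff}'=-\alpha\left(2V_{eff}+|f_1|\sqrt{V_{eff}/f_2}\right).
\end{equation}
Primes denote $d/d\phi$. From now on we use only $\bar g$ and drop the bars.

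We renormalize the gauge and matter fields with this scale invariant metric. For curvatures and frequencies far below its mass gap, the gauge theory contributes a $2\pi$ periodic energy density $\E(\theta)$, normalized by $\E(0)=0$. All $\theta$ independent contributions, including the bare term, matter loops and the gluon condensate, add up to a constant $\rho_0$. The low energy theory that we study is therefore
\begin{gather}
S=\int\sqrt{-g}\left[\tfrac12R-\tfrac12(\partial\phi)^2-W+\frac\gamma8\,\phi\,G\right]d^4x+S_{fluid},\label{eft}\\
W=v+\E,\qquad v=\rho_0+V_{eff}.\nonumber
\end{gather}

In \cite{GNR} the instanton potential was kept in the dilaton equation but not in the stress tensor, because $\theta Q$ does not contain the metric. This is not consistent. For $\gamma=0$, the stress tensor of a scalar with potential $V_{eff}$ has divergence $(\Box\phi-V_{eff}')\partial_\nu\phi=\partial_\nu\E$. The Bianchi identity then requires the gauge theory vacuum to carry the stress tensor $-(\E+{\rm const})g_{\mu\nu}$, which it does through the trace anomaly.

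The omitted term is the dominant one. Take, as in \cite{GNR}, $V_{eff}=\frac12m^2\delta\phi^2$ and $\E=\frac12m_\phi^2(\delta\phi-d)^2$, where the offset $d$ depends on $M$ and $\theta_0$. The minimum of $W$ is
\begin{equation}
W_{min}=\rho_0+\Big(1+\frac{m^2}{m_\phi^2}\Big)\Lambda_{eff},\qquad
\Lambda_{eff}=\frac{m^2m_\phi^4d^2}{2(m^2+m_\phi^2)^2},
\end{equation}
where $\Lambda_{eff}$ is the value found there. For a heavy dilaton $W_{min}$ is much larger than $\Lambda_{eff}$ even if $\rho_0=0$. We will work instead with small $\alpha$ and with $\gamma>0$.

\section{A Small Vacuum Energy Density Fixed by Instantons}

Assume that $\E$ is analytic and even in $\theta$, that $\E'>0$ for $0<\theta<\pi$, and that $\E'^2$ is a concave function of $\E$ on this interval. The dilute gas potential $\chi(1-\cos\theta)$ has these properties, since $(d\E/d\theta)^2=\E(2\chi-\E)$. So does the leading order potential of two flavor QCD with unequal masses \cite{QCD}. It is affine in $s=\sqrt{1+c\cos\theta}$ with $0<c<1$, and $4(ds/d\theta)^2=2-s^2-(1-c^2)/s^2$ is concave in $s$.

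For constant $\phi$ the Gauss Bonnet term drops out of the Einstein equations, so a de Sitter vacuum has $3H^2=W$. It remains in the dilaton equation, as a force $\gamma G/8=3\gamma H^4$. The vacua are thus the points with $W>0$ and
\begin{equation}\label{B}
B(\phi)\equiv\frac{3W'}{\gamma W^2}=1 .
\end{equation}
Since $v'\le0$, this requires $v+\E\le\sqrt{3\E'/\gamma}$. Hence there is no vacuum at all while $v$ exceeds
\begin{equation}\label{vstar}
v_*=\max_{0\le\theta\le\pi}\left(\sqrt{3\E'/\gamma}-\E\right).
\end{equation}
The bracket vanishes at $\theta=0$, is positive for small $\theta$, and is negative at $\pi$. The maximum is therefore attained at an interior point $\theta_c$. Writing $\rho_*=v_*+\E_c$ for the total energy density there, we have
\begin{equation}\label{crit}
\E_c'=\tfrac13\gamma\rho_*^2,\qquad \E_c''=\tfrac29\gamma^2\rho_*^3 .
\end{equation}

Because $d(\E'^2)/d\E=2\E''$, concavity and (\ref{crit}) give, for every $\theta$,
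\begin{equation}\label{tangent}
9\E'^2/\gamma^2\le\rho_*^4+4\rho_*^3(\E-\E_c).
\end{equation}
At $\theta=0$ this says $\E_c\le\rho_*/4$. Together with (\ref{vstar}) and the evenness of $\E$, we obtain
\begin{equation}\label{basic}
\tfrac34\rho_*\le v_*\le\rho_*,\qquad |\E'|\le\tfrac13\gamma(v_*+\E)^2 .
\end{equation}

For the dilute gas put $n=\gamma f/3$. Then (\ref{crit}) reads $\chi\sin\theta_c=n\rho_*^2$ and $\chi\cos\theta_c=2n^2\rho_*^3$. Squaring and adding gives (\ref{main}). Its two limits are
\begin{equation}\label{limits}
\rho_*\simeq\Big(\frac{\chi}{n}\Big)^{1/2}\quad(n\chi\ll1),\qquad
\rho_*\simeq\Big(\frac{\chi}{2n^2}\Big)^{1/3}\quad(n\chi\gg1).
\end{equation}
In the second limit only $\E\simeq\chi\theta^2/2$ matters, so it also applies to QCD, with $\chi$ the topological susceptibility. The barriers are then much higher than $\rho_*$, and the dilaton has to climb them. This is possible because a Gauss Bonnet coupling allows $H$ to grow \cite{NOS}.

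\section{Cosmological Evolution Towards the Small Vacuum Energy}

We must now show that the dilaton reaches the threshold and does not overshoot it. Take a spatially flat Robertson Walker metric with lapse $\mathcal N$, filled with dust and radiation of total density $\rho_m\ge0$ and pressure $P_m\ge0$. Since $\sqrt{-g}\,G=8\,d(\dot a^3/\mathcal N^3)/dt$, the reduced Lagrangian is
\[
-\frac{3a\dot a^2}{\mathcal N}+\frac{a^3\dot\phi^2}{2\mathcal N}-\mathcal Na^3(W+\rho_m)-\frac{\gamma\dot\phi\,\dot a^3}{\mathcal N^3}.
\]
Define $J=\dot\phi-\gamma H^3$ and $\Pi=H+\frac12\gamma H^2\dot\phi$. Varying $\mathcal N$, $\phi$ and $a$ and setting $\mathcal N=1$, we find
\begin{gather}
3H^2+\tfrac12(J+\gamma H^3)(5\gamma H^3-J)=W+\rho_m,\label{fried}\\
\dot\phi=J+\gamma H^3,\qquad \dot J=-3HJ-W',\qquad \dot\rho_m=-3H(\rho_m+P_m),\label{evol}\\
2\dot\Pi=-\dot\phi J-\rho_m-P_m .\label{ray}
\end{gather}
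For $H\neq0$ the last equation follows from the others. No slow roll approximation will be made.

Let $I=[\phi_a,\phi_b]$ be an interval on which $v$ is analytic, with $v(\phi_b)\le\rho_*/2$. Suppose that for some $0<\epsilon\le10^{-3}$ we have on $I$
\begin{equation}\label{hyp}
0\le-v'\le\epsilon\min\Big\{\frac{\gamma\rho_*^2}{3},\frac{\rho_*}{2\pi f}\Big\},\qquad
|\E''|\le\epsilon\rho_*,\qquad \gamma W\le\epsilon .
\end{equation}
These conditions say that the scanning is fine, the dilaton is light, and the Gauss Bonnet term is weak. Nothing else about $v$ will be used. By (\ref{slope}), the first condition holds for small enough $\alpha$, whatever the value of $M>0$. The point $\phi_b$ exists for every $\rho_0\le0$. For a large $\rho_0>0$ one reverses the signs of $\alpha,f_1,f_2,M$, so that $v$ decreases from $\rho_0$ to $-\infty$, again with $\zeta>0$.

We allow any initial data with $\phi_i\in I$ and
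\begin{equation}\label{data}
H>0,\quad \gamma J^2\le1,\quad \gamma\rho_m\le1,\quad
v_*-\frac{\rho_*}{100}\le v(\phi_i)\le v(\phi_a)-\rho_* ,
\end{equation}
and write $v_1=\min\{v(\phi_i),v_*\}$. Our main result is the following.

\medskip
\noindent\emph{Under the conditions (\ref{hyp}), every solution with initial data (\ref{data}) exists for all later times and tends to a de Sitter vacuum. The final values $v_\infty$ and $\rho_\infty=3H_\infty^2$ obey}
\begin{equation}\label{result}
\Big(\frac{\rho_\infty}{\rho_*}-1\Big)^2\le\frac{v_*-v_\infty}{\rho_*}\le4\epsilon+\frac{v_*-v_1}{\rho_*}.
\end{equation}
\emph{In particular, if the solution starts with $v(\phi_i)\ge v_*$, then $|\rho_\infty/\rho_*-1|\le2\sqrt\epsilon$.}
\medskip

The proof has five steps. We work in the compact region $D$ given by $\phi\in I$, $v\ge v_1-4\epsilon\rho_*$, $\gamma J^2\le1$ and $\gamma\rho_m\le1$, and we show that the solution cannot leave it.

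\medskip
\noindent\textbf{I. Bounds in $D$.} By (\ref{basic}) we have $v\ge v_*-0.014\rho_*\ge0.98v_*$. Using (\ref{basic}) again and (\ref{hyp}),
\begin{equation}
W\ge0.98(v_*+\E)\ge0.73\rho_*,\qquad |B|\le\frac1{0.98^2}+\frac{\epsilon}{0.73^2}\le1.05 .
\end{equation}
The left side of (\ref{fried}) is not positive at $H=0$ and grows without bound. With $y=\sqrt\gamma H>0$, its $H$ derivative is
\[
3H(2+2\gamma JH+5\gamma^2H^4)\ge3H(2-2y+5y^4)>0 .
\]
So (\ref{fried}) determines a unique smooth $H>0$, and (\ref{evol}) is a regular autonomous system for $\phi$, $J$ and the two fluid densities.

Introduce $H_W=\sqrt{W/3}$ and $\beta=\gamma W/3\le\epsilon/3$, and the variables
\[
h=\frac H{H_W},\quad j=\frac J{\gamma H_W^3},\quad r=\frac{\rho_m}W,\quad q=j+h^3,\quad
d\tau=3H_W\,dt,\quad dx=\frac{3\,d\phi}{\beta}.
\]
Then $d\ln W/dx=\beta^2B/3$, and (\ref{fried}), (\ref{evol}) give
\begin{gather}
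h^2+\tfrac16\beta^2(j+h^3)(5h^3-j)=1+r,\label{con}\\
\frac{dx}{d\tau}=q,\qquad \frac{dj}{d\tau}=-kj-B,\qquad
\frac{dr}{d\tau}\le-\big(h+\tfrac13\beta^2Bq\big)r,\label{sys}
\end{gather}
where $k=h+\frac12\beta^2Bq$.

In $D$ we have $|j|\le\beta^{-3/2}$ and $1+r\le\beta^{-1}$. The product of brackets in (\ref{con}) is at most $9h^6$, and it is nonnegative when $h^3\ge|j|$. Therefore
\begin{equation}\label{hb}
h\ge0.99,\qquad h^3\le\max\{|j|,(1+r)^{3/2}\},\qquad |q|\le2\beta^{-3/2}.
\end{equation}
It follows that $\frac12\beta^2|Bq|\le1.05\sqrt\beta<0.02$, so both damping coefficients in (\ref{sys}) exceed $0.9$.

The density $\rho_m$ never increases. When $\gamma J^2=1$ we have $h|j|>|B|$, so $|J|$ decreases. The solution could thus leave $D$ only through an end of its range in $\phi$.

\medskip
\noindent\textbf{II. The left end is not reached.} By (\ref{ray}), the function $\Sigma=\Pi^{-2}+\gamma\phi$ satisfies
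\begin{equation}\label{mono}
\Pi^3\dot\Sigma=\dot\phi^2+\rho_m+P_m+\gamma\dot\phi\,(\Pi^3-H^3)\ \ge\ \dot\phi^2+\rho_m ,
\end{equation}
because $\Pi-H$ has the sign of $\dot\phi$. Also $\Pi\ge H(1-\frac12y+\frac12y^4)\ge H/2$, so $\Pi$ is positive and $\Pi^{-2}\le17/\rho_*$. Since $\Sigma$ cannot decrease, $\gamma(\phi-\phi_i)\ge-17/\rho_*$. By (\ref{hyp}), $v$ never exceeds $v(\phi_i)+6\epsilon\rho_*$, which is less than $v(\phi_a)$.

\medskip
\noindent\textbf{III. The initial velocity and matter are forgotten.} Starting from $\tau=0$, equations (\ref{sys}) give
\[
|j|\le|j_i|e^{-0.9\tau}+1.2,\qquad r\le r_ie^{-0.9\tau}.
\]
Let $\beta_0=0.73\gamma\rho_*/3$, so that $\beta_0\le\beta\le1/3000$ in $D$. Then $|j_i|\le\beta_0^{-3/2}$ and $r_i\le\beta_0^{-1}$, and so
\begin{equation}\label{late}
|j|\le2,\qquad r\le\beta^2\qquad\text{for }\tau\ge\tau_1\equiv4\ln(1/\beta_0).
\end{equation}
By (\ref{hyp}) and (\ref{hb}), $|dv/d\tau|=|v'|\beta|q|/3\le\epsilon\rho_*\sqrt{\beta_0}$. Since $4\sqrt{\beta_0}\ln(1/\beta_0)<0.6$, we have $v\ge v_1-0.6\epsilon\rho_*$ up to time $\tau_1$. In particular the solution is still in $D$ at that time.

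\medskip
\noindent\textbf{IV. There is a barrier that cannot be crossed.} For $\tau\ge\tau_1$, equations (\ref{hb}) and (\ref{late}) give $h^3\le2$, and then (\ref{con}) gives $|h^2-1|\le9\beta^2\le\epsilon^2$. Hence $|h^3-1|\le2\epsilon^2$ and $|k-1|\le2\epsilon^2$. The combination $z=x+j$ therefore obeys
\begin{equation}\label{z}
\frac{dz}{d\tau}=(1-k)j+h^3-B\le1-B+6\epsilon^2 .
\end{equation}

Over one period of $\theta$, $v$ changes by at most $\epsilon\rho_*$. We can thus choose a point $\phi_c$, with coordinate $x_c$, at which
\[
\theta=\theta_c\ ({\rm mod}\ 2\pi),\qquad v_1-3\epsilon\rho_*\le v\le v_1-2\epsilon\rho_* .
\]
At this point $W\le(1-2\epsilon)\rho_*$. On the window $|x-x_c|\le2$ we find successively
\[
|\Delta\ln W|\le\epsilon^2,\qquad W\le(1-1.9\epsilon)\rho_*,\qquad
|\Delta\phi|\le\tfrac29\gamma\rho_*,\qquad |\Delta v|\le\epsilon^3\rho_* ,
\]
where $\Delta$ is the change from $\phi_c$. These estimates hold on the part of the window within the range of $D$, and the last one shows that this is the whole window. By step III it also shows that the window lies to the right of $\phi(\tau_1)$. Hence $z(\tau_1)<x_c$.

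By (\ref{crit}) and the bound on $\E''$, we have $\E'\ge\frac13\gamma\rho_*^2(1-\frac23\epsilon)$ on the window. Including $v'$,
\begin{equation}
B\ge\frac{1-\frac53\epsilon}{(1-1.9\epsilon)^2}\ge1+2\epsilon .
\end{equation}
If $z=x_c$, then $x$ is in the window because $|j|\le2$, and (\ref{z}) gives $dz/d\tau<0$. So $z$ never reaches $x_c$, and $x<x_c+2$ at all later times. The solution stays in the compact region $D$ and therefore exists forever.

\medskip
\noindent\textbf{V. The final state.} The function $\Sigma$ is bounded and monotonic, so it is constant on the limit set of the solution. This set is nonempty, connected and invariant. By (\ref{mono}), $\dot\phi=\rho_m=0$ on it, and (\ref{fried}), (\ref{evol}) then give $3H^2=W$ and $B=1$. The function $B$ is analytic and is not identically one, since $B\le0$ where $\theta=0$. There are thus finitely many such points in $D$, and the solution converges to one of them.

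Put $u=\rho_\infty/\rho_*$ and $\eta=(v_*-v_\infty)/\rho_*$. At the final point $\rho_\infty^2\le3\E'/\gamma$ and $\E-\E_c=\rho_*(u-1+\eta)$. Inequality (\ref{tangent}) becomes
\begin{equation}
(u-1)^2(u^2+2u+3)=u^4-4u+3\le4\eta .
\end{equation}
Since $u\ge0.73$, the second factor exceeds $4$, and $(u-1)^2\le\eta$. This is the first inequality in (\ref{result}). The second holds because the limit lies in $D$, which completes the proof.

\medskip
The result can be applied a second time. Suppose that a universe has relaxed from above the threshold and is later filled with matter and dilaton kinetic energy within the limits (\ref{data}). It then settles to a vacuum with $|\rho_\infty/\rho_*-1|\le\sqrt{8\epsilon}$. A later radiation or matter era therefore does not erase the selected value.

\section{Stability, Radiative Corrections and Two Examples}

Consider arbitrary linear perturbations of a vacuum, with $\varphi=\delta\phi$. At a vacuum $W'=\beta W$. The linearized equations of (\ref{eft}) are
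\begin{gather}
\delta\big(R_{\mu\nu}-\tfrac12Rg_{\mu\nu}+3H^2g_{\mu\nu}\big)
=-W'\varphi\,g_{\mu\nu}+\beta(\nabla_\mu\nabla_\nu-g_{\mu\nu}\Box)\varphi,\label{lin}\\
\Box\varphi-W''\varphi+\tfrac12\beta\,\delta R=0,
\end{gather}
where $H$ is the background value and we used $\delta G=4H^2\delta R$. The substitution $\delta g_{\mu\nu}=\psi_{\mu\nu}-\beta\varphi g_{\mu\nu}$ turns (\ref{lin}) into the source free equation for an ordinary graviton $\psi_{\mu\nu}$. The trace of (\ref{lin}) gives $\delta R=4W'\varphi+3\beta\Box\varphi$, so that
\begin{equation}
\big(1+\tfrac32\beta^2\big)\Box\varphi=(W''-2\beta W')\varphi=\beta WB'\,\varphi .
\end{equation}
There is no ghost or gradient instability, and there is no tachyon if $B'\ge0$. This agrees with the homogeneous stability criterion of \cite{PSTV}, whose effective potential is, up to a factor, the static value of $\Sigma$.

A vacuum with $B'<0$ is a hyperbolic saddle of (\ref{evol}). By the stable manifold theorem it attracts only a set of measure zero. Almost every solution of the previous section therefore ends in a vacuum with $B'\ge0$.

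We turn to loops. The vacuum energy of matter, at any order, only changes $\rho_0$. As long as (\ref{hyp}) and (\ref{data}) hold, this moves the point where the dilaton stops but leaves (\ref{result}) intact. For dilaton and graviton loops we rely on the usual symmetry argument, assuming a regularization that respects the scale symmetry. A constant $\phi$ drops out of both topological terms in perturbation theory. The corrected $v$ can then depend on $\phi$ only through $Me^{-\alpha\phi}$, and its slope keeps a factor $\alpha$. A small $\alpha$ is thus natural in the sense of 't Hooft \cite{tH}. Weinberg's theorem \cite{W} is not contradicted, because the dynamics chooses among finely spaced vacua and never enforces exactly zero energy.

The observed value $\rho_*\simeq7\times10^{-121}$ can be obtained in either limit of (\ref{limits}). We take $\epsilon=10^{-4}$, so that $\rho_\infty$ is within two percent of $\rho_*$. We take $|\rho_0|$ and $f_1^2/f_2$ to be at most of order $\epsilon/\gamma$.

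I. For a weakly coupled hidden gauge group broken at a high scale, let $\gamma=10^6$ and $f=0.3$. Then $\chi\simeq5\times10^{-236}\sim e^{-540}$. Ignoring the prefactor, this is the instanton weight for $g_{YM}^2/4\pi\simeq1/86$. The conditions (\ref{hyp}) hold for $\alpha\lesssim10^{-230}$ and allow initial vacuum energies up to about $(8\times10^{15}\,{\rm GeV})^4$.

II. For QCD, $\chi=(75.5\,{\rm MeV})^4\simeq9\times10^{-79}$ \cite{QCD}, which requires $n\simeq10^{141}$. The coupling $1/f$ must then be tiny. As observed in \cite{GNR}, this is technically natural, since the dilaton couplings conserve $CP$ when it vanishes. With $\gamma=10^{45}$ and $\alpha\lesssim10^{-174}$, vacuum energies up to $(10^6\,{\rm GeV})^4$ are relaxed, while $H$ stays far below the pion mass. In this limit $\E_c\simeq\rho_*/4$, and by step V the final $\E$ differs from it by $O(\sqrt\epsilon\,\rho_*)$. The final angle, measured from the minimum of $\E$, is therefore
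\begin{equation}
\theta_\infty\simeq\sqrt{\frac{\rho_\infty}{2\chi}}\simeq6\times10^{-22}.
\end{equation}
The same field thus relaxes the strong $CP$ angle. An anthropic link between the two problems was discussed in \cite{KT}. Here the link is dynamical.

\section{Discussion and Conclusions}

The three total derivative densities of \cite{GNR} are enough to fix a small positive cosmological constant, once the Gauss Bonnet density is allowed to act on the dilaton. Our main result is that the evolution ends at the threshold $\rho_*$, within the error (\ref{result}). The instanton energy gravitates in full, and $\rho_*$ does not depend on $\rho_0$, $M$, $\theta_0$, $f_1$, $f_2$, $\alpha$ or the initial data. These need only satisfy inequalities.

The limits of the result should be stated. The proof concerns the classical, homogeneous, isotropic and spatially flat solutions of (\ref{eft}). Inhomogeneities have been treated only linearly, around the final state. The slope $\alpha$ is extremely small and the range of $\phi$ is far larger than the Planck mass. We have not explained either from a more fundamental theory.

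Quantum fluctuations of $\phi$ are not covered by the proof, and we can only estimate them. Away from the points where $B\simeq1$ the drift is $\dot\phi\sim\gamma H^3$. It dominates de Sitter diffusion over distances larger than $1/\gamma$, which in both examples is far shorter than any feature of the potential. Near threshold, fluctuations can carry the field over further barriers, so the final vacua are metastable in the quantum theory. To make the drift dominate within a single Hubble time one needs $\gamma H\gg1$. The choice $\gamma\sim10^{61}$ achieves this and still allows vacuum energies of order $(100\,{\rm GeV})^4$, compared with $(10\,{\rm MeV})^4$ for a minimally coupled canonical scalar \cite{Alberte}. The price is a low strong coupling scale, $\gamma^{-1/3}\sim10$ MeV.

Finally, the relaxation is slow and leaves an empty universe, as in Abbott's model. A complete cosmology needs a later stage that reheats it, such as those proposed in \cite{Alberte}, and we have not constructed one. We have shown that, within (\ref{eft}), the selected vacuum energy survives the radiation and matter eras that would follow.

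\end{document}
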